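\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dpt}{dpt}

\title[A short proof of the Arcis--Paris criterion]{A short proof of the Arcis--Paris criterion for ordering Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arcis and Paris proved that a Garside group carries a Dehornoy structure as soon as the depth of its alternating normal form obeys two conditions, called A and B.
We prove this in less than a page, by extending the depth to a nearly additive function on the whole group.
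We then show that both conditions hold when the depth measures the displacement of a point under an order-preserving action.
This gives new proofs of the two conditions for the Artin groups of types $A$ and $I_2(m)$.
The first needs neither Dehornoy's theorem nor Burckel's, and the second treats even and odd $m$ together.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{left-order} on a group $G$ is a total order preserved by all left translations.
Giving one amounts to giving its \emph{positive cone}, a subset $P$ with $PP \subset P$ and $G = P \sqcup P^{-1} \sqcup \{1\}$.
The model for this paper is the Dehornoy order on the braid group $\BB_{n+1} = \langle s_1, \dots, s_n \rangle$.
Call a braid \emph{$s_1$-positive} if one of its expressions contains $s_1$ but not $s_1^{-1}$, and \emph{$s_1$-negative} if its inverse is $s_1$-positive.
The order is obtained by iterating the following trichotomy.

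\begin{thm}[Dehornoy \cite{Deh94}]\label{thm:deh}
Each element of $\BB_{n+1}$ has exactly one of the following properties: it is $s_1$-positive, it is $s_1$-negative, it lies in $\langle s_2, \dots, s_n \rangle$.
\end{thm}

Fromentin--Paris \cite{FP} showed how to read this trichotomy on the alternating normal form of Dehornoy \cite{Deh08}.
Arcis--Paris \cite{AP} turned their description into a definition that makes sense in Garside groups, that of a \emph{Dehornoy structure}.
Their main theorem \cite[Theorem 3.2]{AP} says that two conditions on the depth of alternating forms, Conditions A and B, produce such a structure.
They verify these conditions for the braid groups and the dihedral Artin groups \cite[Theorems 4.1, 5.1 and 6.1]{AP}.
Recently Fromentin--Godelle \cite{FG} examined the other Artin groups of spherical type, and found that Condition A usually holds while Condition B usually fails.

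Our purpose is to give simpler proofs of these four theorems of \cite{AP}, with the same hypotheses and the same constants.
The definitions and the four statements are due to Arcis and Paris, but no result of \cite{AP} is used.

Section \ref{sec:prelim} lists the three facts of Garside theory that we need.
Section \ref{sec:main} contains the proof of the main theorem (see Theorem \ref{thm:main}).
The original proof goes through six lemmas and sixteen cases, and computes the normal forms of products and inverses of the so-called theta elements.
We compute none of these.
Outside one subgroup, Condition B says that a single function on $G$ is additive up to $1$, and inside that subgroup the sign of an element is the sign of an exponent.
In the same section we derive both conditions from one inequality about a group action (see Proposition \ref{prop:action}).
The estimate behind this is the classical one for rotation numbers, known for braids through the Dehornoy floor of Malyutin--Netsvetaev \cite{MN}.

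Section \ref{sec:A} deals with the braid groups.
Here \cite{AP} relies on Theorem \ref{thm:deh} and on \cite{FP}, which rests in turn on a difficult theorem of Burckel \cite{Bur} (reproved by Ito \cite{Ito08}).
The inequality we need is essentially the result of \cite{FP}.
We prove it directly, and Theorem \ref{thm:deh} comes out as a corollary.
We borrow the order on arcs from Fenn et al.\ \cite{FGRRW} and Short--Wiest \cite{SW}, the idea of following the first letters of a word from Larue \cite{Lar}, and the notion of a bending point from Calvez \cite{Cal} and Cumplido \cite{Cum}.

Section \ref{sec:I} deals with the dihedral type, where one action on the real line replaces the case analyses of \cite[Sections 5 and 6]{AP}.
Actions of this kind, lifted from the circle, were used by Navas \cite{Nav} to order closely related groups; see also Ito \cite{Ito11}.

\section{Preliminaries}\label{sec:prelim}

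Let $M$ be a submonoid of a group $G$ with $M \cap M^{-1} = \{1\}$, and write $\alpha \le_R \beta$ when $\beta\alpha^{-1} \in M$.
An element $\delta \in M$ is \emph{balanced} if its left and right divisors in $M$ form the same set, written $\Div(\delta)$.

\begin{defin}
The triple $(G,M,\Delta)$ is a \emph{Garside structure} if $\Delta$ is balanced, $\Div(\Delta)$ is finite and generates both the monoid $M$ and the group $G$, the poset $(G,\le_R)$ is a lattice, and the factorizations of any given element of $M$ into non-trivial elements of $M$ have bounded length.
For a balanced $\delta$, let $M_\delta$ and $G_\delta$ be the monoid and the group generated by $\Div(\delta)$.
Then $(G_\delta,M_\delta,\delta)$ is a \emph{parabolic substructure} if $\Div(\delta) = \Div(\Delta) \cap M_\delta$.
An element $a \in M$ is \emph{unmovable} if $\Delta \not\le_R a$.
\end{defin}

\begin{thm}\label{thm:garside}
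Let $(G_\delta,M_\delta,\delta)$ be a parabolic substructure of a Garside structure $(G,M,\Delta)$.
\begin{itemize}
\item[(1)] \textup{(Dehornoy--Paris \cite{DP}, Dehornoy \cite{Deh02})}
Every $\alpha \in G$ has a unique expression $a\Delta^k$ with $a \in M$ unmovable and $k \in \Z$, called its \emph{$\Delta$-form}.
\item[(2)] \textup{(Godelle \cite{God})}
The triple $(G_\delta,M_\delta,\delta)$ is a Garside structure, and $M_\delta$ contains all left and right divisors in $M$ of its elements.
\item[(3)] \textup{(Dehornoy \cite{Deh08})}
Among the right divisors of $a \in M$ that lie in $M_\delta$ there is a greatest one for $\le_R$, called the \emph{$M_\delta$-tail} of $a$.
\end{itemize}
\end{thm}

Throughout the paper we work in the setting of \cite{AP}.
We fix a Garside structure $(G,M,\Delta)$ and parabolic substructures $(H,N,\Lambda)$ and $(G_1,M_1,\Delta_1)$ such that $N$ and $M_1$ are proper submonoids which together generate $M$, the element $\Delta$ is central in $G$, and $\Delta_1$ is central in $G_1$.

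Given $a \in M \setminus \{1\}$, remove its $M_1$-tail $a_1$, then the $N$-tail $a_2$ of what is left, then the $M_1$-tail $a_3$ of what is left, and so on.
This ends with the \emph{alternating form} $a = a_p \cdots a_2a_1$, where $a_p \neq 1$.
The \emph{depth} of $a$ is $\dpt(a) = \lfloor p/2 \rfloor$, and $\dpt(1) = 0$.
Thus $M_1$ is the set of elements of depth $0$.
For $u \in M_1$, the $M_1$-tail of $au$ has the form $va_1u$ with $v \in M_1$, and $va_1 \le_R a$ forces $v=1$.
Hence
\begin{equation}\label{eq:tail}
\dpt(au) = \dpt(a) \qquad \text{for } a \in M,\ u \in M_1 .
\end{equation}

Put
\[
\theta = \Delta\Delta_1^{-1} \in M, \qquad \Theta = \{\theta^k u \mid k \ge 1,\ u \in M_1\}, \qquad \bar\Theta = \Theta \cup M_1 .
\]
The element $\theta$ commutes with $G_1$.
Since $M_1 \ne M$ we have $\Delta \notin M_1$, so all elements of $M_1$ are unmovable.
Since $N \neq M$ we have $\Delta_1 \neq 1$, so $\theta$ is unmovable too.

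\section{Dehornoy structures on Garside groups}\label{sec:main}

\begin{defin}
An element of $G$ with $\Delta$-form $a\Delta^{k}$ is \emph{negative} if $k<0$ and $\dpt(a) < \dpt(\Delta^{-k})$.
Let $Q$ be the set of negative elements and let $P = Q^{-1}$.
The pair $(H,G_1)$ is a \emph{Dehornoy structure} if
\[
PP \subset P, \qquad G_1PG_1 \subset P, \qquad G = P \sqcup P^{-1} \sqcup G_1 .
\]
\end{defin}

These three properties show at once that, if $P_1$ is a positive cone in $G_1$, then $P \cup P_1$ and $P^{-1} \cup P_1$ are positive cones in $G$.
This is how iterated Dehornoy structures give left-orders.

\begin{defin}
Fix an integer $\zeta \ge 1$.
\emph{Condition A with constant $\zeta$} is the requirement that $\dpt(\Delta^k) = \zeta k+1$ for every $k \ge 1$.
\emph{Condition B with constant $\zeta$} is the requirement that, whenever $a,b \in M$ are unmovable and not both in $\bar\Theta$, the $\Delta$-form $c\Delta^\ell$ of $ab$ satisfies
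\[
\dpt(c) + \zeta \ell = \dpt(a) + \dpt(b) - \varepsilon
\]
with $\varepsilon \in \{0,1\}$, and with $\varepsilon = 1$ if $a \in \Theta$ or $b \in \Theta$ or $c \in M_1$.
\end{defin}

\begin{thm}[Arcis--Paris {\cite[Theorem 3.2]{AP}}]\label{thm:main}
If Conditions A and B hold with the same constant $\zeta \ge 1$, then $(H,G_1)$ is a Dehornoy structure.
\end{thm}

\begin{proof}
For $\alpha \in G$ with $\Delta$-form $a\Delta^k$, put
\[
\nu(\alpha) = \dpt(a) + \zeta k .
\]
By Condition A, $\alpha$ is negative exactly when $k<0$ and $\nu(\alpha) \le 0$.
In particular $Q\Delta^{-1} \subset Q$.
The elements with $k \ge 0$ and $\nu(\alpha) \le 0$ are those of $M_1$, so
\begin{equation}\label{eq:Q}
Q = \{ \alpha \in G \setminus M_1 \mid \nu(\alpha) \le 0 \}.
\end{equation}
The subgroup $K = G_1\langle\Delta\rangle$ contains $\bar\Theta$.
So, if $\alpha$ and $\beta$ are not both in $K$, Condition B applies to their unmovable parts and gives
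\begin{equation}\label{eq:add}
\nu(\alpha\beta) = \nu(\alpha) + \nu(\beta) - \varepsilon, \qquad \varepsilon \in \{0,1\},
\end{equation}
where $\varepsilon = 1$ if $\alpha\beta = 1$ or if one of $\alpha,\beta$ equals $\Delta_1^{-1} = \theta\Delta^{-1}$.

\smallskip
{\it Step 1: an element $\alpha \in G_1\Delta^j$ is negative if and only if $j<0$.}
Let $a\Delta^k$ be its $\Delta$-form.
Since $a \in G_1\Delta^{j-k}$, there are $u,v \in M_1$ with $au = \Delta^{j-k}v$.
As $v$ is unmovable we have $k \le j$, and \eqref{eq:tail} gives $\dpt(a) = \dpt(\Delta^{j-k})$.
So either $k=j$ and $\nu(\alpha) = \zeta j$, or $k<j$ and $\nu(\alpha) = \zeta j+1$.
The claim follows.

\smallskip
{\it Step 2: $G = Q^{-1} \sqcup Q \sqcup G_1$.}
Inside $K$ this is Step 1.
For $\alpha \notin K$, \eqref{eq:add} gives $\nu(\alpha) + \nu(\alpha^{-1}) = 1$, so exactly one of $\alpha$ and $\alpha^{-1}$ is negative by \eqref{eq:Q}.

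\smallskip
{\it Step 3: $G_1QG_1 \subset Q$.}
Inside $K$ this is again Step 1.
Let $\alpha \in Q \setminus K$ and $g \in M_1 \cup \{\Delta_1^{-1}\}$.
We have $\nu(g) = 0$ if $g \in M_1$, and $\nu(\Delta_1^{-1}) = \dpt(\Delta) - \zeta = 1$ by \eqref{eq:tail}.
In both cases \eqref{eq:add} shows that $\nu(g\alpha)$ and $\nu(\alpha g)$ are at most $\nu(\alpha)$, so $g\alpha$ and $\alpha g$ lie in $Q \setminus K$.
This suffices, because such elements $g$ generate $G_1$ as a monoid.

\smallskip
{\it Step 4: $QQ \subset Q$.}
Let $\alpha,\beta \in Q$.
If one of them lies in $K$, then it lies in $G_1\Delta^j$ with $j<0$, and $\alpha\beta \in Q\Delta^j \subset Q$ by Step 3.
Otherwise $\nu(\alpha\beta) \le 0$ by \eqref{eq:add}.
Moreover $\alpha\beta \notin M_1$, for otherwise $\alpha^{-1} = \beta(\alpha\beta)^{-1}$ would be negative by Step 3, contrary to Step 2.
So $\alpha\beta \in Q$ by \eqref{eq:Q}.

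\smallskip
Taking inverses in Steps 2, 3 and 4 gives the three required properties of $P$.
\end{proof}

\begin{rem}
Fromentin--Godelle \cite{FG} suggest that Condition B could be relaxed.
The proof above uses only the inequality $\varepsilon \ge 0$, and the equality $\varepsilon=1$ when $a=\theta$, $b=\theta$ or $c=1$.
\end{rem}

This completes the proof of the main theorem.
The rest of the paper verifies its hypotheses for Artin groups, by means of the next statement.

\begin{prop}\label{prop:action}
Let $G$ act on the right on a totally ordered set $\OO$ by increasing bijections, and let $T$ be an increasing bijection of $\OO$ that commutes with the action.
Fix $o \in \OO$ and put $o_j = T^j(o)$ for $j \in \Z$.
Suppose that $G_1$ fixes $o$, that $o\cdot\Delta = o_\zeta$ with $\zeta \ge 1$, and that
\begin{equation}\label{eq:floor}
o_{\dpt(a)-1} \le o \cdot a < o_{\dpt(a)}, \quad \text{with equality only if } a \in \Theta,
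\end{equation}
for every $a \in M \setminus \{1\}$ with trivial $M_1$-tail.
Then Conditions A and B hold with constant $\zeta$.
\end{prop}

\begin{proof}
Since $M_1$ fixes every $o_j$, \eqref{eq:tail} shows that \eqref{eq:floor} holds for all $a \in M \setminus M_1$.
It gives $o_{j-1} < o_j$ for one $j$, hence for all $j$.
Applied to $a = \Delta^k$, it gives Condition A.

Let $a,b,c,\ell$ be as in Condition B, and put $p = \dpt(a)$, $q = \dpt(b)$ and $r = \dpt(c) + \zeta\ell$.
The point $z = o \cdot ab = T^{\zeta\ell}(o \cdot c)$ equals $o_r$ if $c \in M_1$, and satisfies $o_{r-1} \le z < o_r$ otherwise.

If neither $a$ nor $b$ is in $\bar\Theta$, then
\[
o_{p+q-2} < o_{p-1} \cdot b < z < o_p \cdot b < o_{p+q}.
\]
So $r$ is $p+q-1$ or $p+q$, and it is $p+q-1$ if $c \in M_1$.

If one of them is in $\bar\Theta$, call it $e$, and put $\varepsilon = 1$ if $e \in \Theta$ and $\varepsilon = 0$ if $e \in M_1$.
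Writing $e = \theta^ku$ with $u \in M_1$, we have $\dpt(e) = \dpt(\Delta^k) = \zeta k + \varepsilon$, so $e$ sends each $o_j$ to $o_{j+\dpt(e)-\varepsilon}$.
The other element satisfies \eqref{eq:floor} strictly, whence $o_{p+q-\varepsilon-1} < z < o_{p+q-\varepsilon}$.
So $c \notin M_1$ and $r = p+q-\varepsilon$.
\end{proof}

\section{Artin groups of type A}\label{sec:A}

Let $n \ge 2$, let $G = \BB_{n+1}$, and let $M$ be the monoid generated by $s_1, \dots, s_n$.
By Brieskorn--Saito \cite{BS} and Deligne \cite{Del}, $M$ is presented by the braid relations $s_is_js_i = s_js_is_j$ for $|i-j|=1$ and $s_is_j = s_js_i$ for $|i-j| \ge 2$.
As in \cite{AP}, we take $\Delta = \Omega^2 = (s_1 \cdots s_n)^{n+1}$, where $\Omega$ is the positive half twist.
The group $G_1$ and the monoid $M_1$ are generated by $s_2, \dots, s_n$, while $H$ and $N$ are generated by $s_1, \dots, s_{n-1}$.
Then $\Delta_1 = (s_2 \cdots s_n)^n$ and $\theta = s_1 \cdots s_n s_n \cdots s_1$.

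\begin{thm}[Arcis--Paris {\cite[Theorem 4.1]{AP}}]\label{thm:A}
Conditions A and B hold with constant $1$.
Hence $(H,G_1)$ is a Dehornoy structure.
\end{thm}

We first deduce \cite[Proposition 4.4]{AP}, and Theorem \ref{thm:deh} with it.

\begin{corl}
The set $P$ consists of the $s_1$-positive braids.
\end{corl}

\begin{proof}
The generator $s_1$ is neither negative nor in $G_1$, so it lies in $P$.
Hence every $s_1$-positive braid lies in $P$.
For the converse we argue as in \cite{FP}.
A negative element has the form $a\Delta^{-k}$ with $k \ge 1$ and $\dpt(a) \le k$.
It is therefore a product of elements of $M_1$ and of $k$ factors $b\Delta^{-1}$ with $b \in N$.
Each factor $b\Delta^{-1} = \Omega^{-1}(\Omega b\Omega^{-1})\Omega^{-1}$ is $s_1$-negative, because $\Omega N\Omega^{-1} = M_1$.
\end{proof}

To prove Theorem \ref{thm:A} we apply Proposition \ref{prop:action} to Artin's action on the fundamental group of a punctured disc.
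Take the closed disc in $\mathbb C$ with diameter $[0,n+2]$, punctures $1, \dots, n+1$, and base point $0$.
Join each puncture to the boundary by two vertical segments, its lower and upper \emph{walls}.
They cut the disc into \emph{strips}, numbered $0, \dots, n+1$ from west to east.
Along a path, write $x_i$ when crossing the lower wall of $i$ eastwards, $y_i$ when crossing its upper wall westwards, and the inverse letters for the opposite crossings.
These four letters have \emph{index} $i$; the letters $x_i,y_i$ are \emph{positive} and their inverses are \emph{negative}.
We identify a homotopy class of based loops with its reduced word.
The boundary loop is
\[
Z = x_1 \cdots x_{n+1}\, y_{n+1} \cdots y_1 .
\]

The group $G$ acts on loops on the right, $s_j$ being the counterclockwise half twist that exchanges $j$ and $j+1$.
The full twist acts by $\gamma \cdot \Delta = Z\gamma Z^{-1}$.
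To describe the action of $s_j$, call \emph{$j$-block} of a loop a maximal non-empty factor $w$ whose letters have index $j$ or $j+1$.
Both ends of $w$ lie in the strips $j \pm 1$, so its length is even.
Let a bar denote the rotation $x_j \leftrightarrow y_{j+1}$, $x_{j+1} \leftrightarrow y_j$.
Of the two paths $x_jx_{j+1}$ and $y_{j+1}y_j$, let $U$ be the one that starts where $w$ starts, and $V$ the one that starts where $w$ ends.
Then $s_j^{\pm1}$ keeps the letters outside the $j$-blocks, and replaces each $j$-block $w$ by the reduction of
\begin{equation}\label{eq:twist}
w \cdot s_j = U\,\bar w\,V^{-1}, \qquad w \cdot s_j^{-1} = \bar U^{-1}\,\bar w\,\bar V .
\end{equation}
A homotopically non-trivial path remains so, hence no block disappears and there is no further cancellation.
Note that exponent sums are preserved.
Since $w$ has at least two letters, \eqref{eq:twist} also shows the following.
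\begin{itemize}
\item[$(*)$]
If $w$ begins with a positive letter, then $w \cdot s_j$ begins with $U$.
If $w$ ends with a positive letter, then $w \cdot s_j^{-1}$ ends with $\bar V$.
\end{itemize}

Let $o = y_1^{-1}x_1^{-1}$ be the clockwise loop around the first puncture; it is fixed by $G_1$.
Let $\OO$ be its orbit, and put $T(\gamma) = \gamma \cdot \Delta$, so that $o_k = Z^koZ^{-k}$.
Every loop of $\OO$ has exponent sum $-2$, and so contains a negative letter.
We use two standard facts of surface topology (see \cite{FGRRW,SW}).
\begin{itemize}
\item[(T1)]
Each element of $\OO$ is represented by a simple loop whose crossings with the walls spell its reduced word.
\item[(T2)]
After their longest common prefix, two distinct loops $\gamma,\gamma' \in \OO$ leave a strip by different exits, an exit being a wall or the base point.
Set $\gamma < \gamma'$ if, seen from the entrance, the exit of $\gamma'$ is to the right of that of $\gamma$.
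This is a $G$-invariant total order on $\OO$.
\end{itemize}
For (T1), remove the bigons between a simple representative and the walls.
For (T2), lift all loops to the universal cover from a fixed lift of the base point.
The order is then that of their endpoints along the boundary, which lifted homeomorphisms preserve.

A \emph{bend at $i$}, where $1 \le i \le n$, is a factor $x_iy_{i+1}^{-1}$ or its inverse $y_{i+1}x_i^{-1}$.
In a reduced loop, any positive letter followed by a negative letter forms a bend.
The next lemma is a version for based loops of a theorem of Cumplido \cite[Section 4]{Cum}, itself based on \cite[Lemma 8]{Cal}.
Our proof avoids their use of greedy normal forms.

\begin{lem}\label{lem:bend}
If $a \in M$ and $o \cdot a$ has a bend at $i$, then $s_i \le_R a$.
\end{lem}

\begin{proof}
Let $\gamma$ be any loop with a bend at $i$ and let $j \ne i$.
We claim that $\gamma \cdot s_j^{-1}$ has a bend at $i$ and that, if $|i-j|=1$, then $\gamma \cdot s_j^{-1}s_i^{-1}$ has a bend at $j$.
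For $|i-j| \ge 2$ the bend lies outside the $j$-blocks and the claim is clear.
The cases $j = i \pm 1$ correspond to each other under $x_k \leftrightarrow y_{n+2-k}$, so take $j = i-1$.
Inverting $\gamma$ if necessary, we may assume that the bend is $x_iy_{i+1}^{-1}$.
Its letter $x_i$ ends a $j$-block, so $\gamma \cdot s_j^{-1}$ contains $x_{i-1}x_iy_{i+1}^{-1}$ by $(*)$.
Here $x_{i-1}$ is followed by an $i$-block $x_iy_{i+1}^{-1}v$, which $s_i^{-1}$ sends to $y_i^{-1}x_i^{-1}\bar v\,\bar V$.
If $v$ is empty this reduces to $y_i^{-1}x_{i+1}$.
Otherwise $v$ has at least two letters, and again the initial $y_i^{-1}$ survives.
So $\gamma \cdot s_j^{-1}s_i^{-1}$ contains the bend $x_{i-1}y_i^{-1}$, as claimed.

We now argue by induction on the length of $a$.
Since $o$ has no bend, $a = a's_j$ for some $j$ and $a' \in M$, and we may assume $j \ne i$.
The claim and the induction hypothesis give $a' = a''s_i$ with $a'' \in M$.
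If $|i-j| \ge 2$, then $a = a''s_js_i$.
If $|i-j|=1$, they also give $s_j \le_R a''$, so $a$ is right divisible by $s_js_is_j = s_is_js_i$.
\end{proof}

Next we sort the loops by how long they follow the boundary.
Let $E_0$ be the set of loops of $\OO$ that begin with $x_1$.
For $j \ge 1$, let $W_j$ be the prefix of length $j(n+1)-1$ of $ZZZ\cdots$.
It ends with $x_n$ if $j$ is odd and with $y_2$ if $j$ is even.
Let $E_j$ be the set of loops of $\OO$ that begin with $W_j$, followed by a letter of index $n+1$ if $j$ is odd and of index $1$ if $j$ is even.
Then $E_0 \supset E_1 \supset E_2 \supset \cdots$, we have $o \notin E_0$, and every loop of $E_0$ has a bend.

\begin{lem}\label{lem:levels}
\begin{itemize}
\item[(1)] The set $E_j$ is invariant under $G_1$ for $j$ even, and under $H$ for $j$ odd.
\item[(2)] If $a \in M \setminus M_1$, then $o \cdot a \in E_0$.
\item[(3)] Each $E_j$ is a final segment of $\OO$, and $o_k = \min E_{2k}$ for $k \ge 1$.
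\end{itemize}
\end{lem}

\begin{proof}
{\it Part (1):}
Let $s_k$ be a generator of the subgroup in question.
The letter following $W_j$ (the first letter, if $j=0$) lies in no $k$-block.
Each $k$-block $w$ before it is an alternating product of $x_kx_{k+1}$ and $y_{k+1}y_k$.
So $U\bar w = wV$, and $w$ is fixed by $s_k^{\pm1}$.

{\it Part (2):}
We have $o \cdot s_1 = x_1y_2^{-1}x_2^{-1}x_1^{-1} \in E_0$, and $E_0 \cdot s_1 \subset E_0$ by $(*)$.
The other generators fix $o$ and preserve $E_0$.

{\it Part (3):}
The path $ZZZ\cdots$ leaves each strip by the rightmost wall, and after $W_j$ the definition of $E_j$ allows the two rightmost walls.
No loop of $\OO$ can stop along the way, as it would have no negative letter.
So $E_j$ is a final segment.
The loop $o_k = W_{2k}\,x_1^{-1}Z^{-k}$ takes the left one of the two allowed walls, then always the leftmost wall, and finally the base point, which is the leftmost exit.
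A smaller element of $E_{2k}$ would thus be a proper prefix of $o_k$ extending $W_{2k}$, and its exponent sum would exceed $-2$.
\end{proof}

\begin{lem}\label{lem:spiral}
Let $j \ge 0$ and $\gamma \in E_j \setminus E_{j+1}$, and suppose that the first bend of $\gamma$ is at $i$.
Then $s_i \in N$ if $j$ is even, and $s_i \in M_1$ if $j$ is odd.
\end{lem}

\begin{proof}
We take $j$ even and show that $i<n$; the odd case is the same after exchanging $x_k$ and $y_{n+2-k}$.
The first bend ends with the first negative letter of $\gamma$.
If $j>0$ and $W_j$ is followed by $x_1^{-1}$, then $i=1$.
Otherwise $\gamma$ begins with $Z^{j/2}x_1 \cdots x_k$, with $k \ge 1$ maximal, and $k \le n$ because $\gamma \notin E_{j+1}$.
If the next letter is $y_{k+1}^{-1}$, then $i = k$, and $k<n$ for the same reason.
If not, $\gamma$ continues with $y_k \cdots y_l$, with $l$ minimal, and then with $x_{l-1}^{-1}$ or $x_l$.
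In the first case $i = l-1 < n$.

In the second case the loop is trapped, as in the Poincar\'e--Bendixson theorem.
Represent $\gamma$ as in (T1), and let $z,z'$ be the first and last crossing points of the factor $x_l \cdots x_ky_k \cdots y_lx_l$.
The subarc from $z$ to $z'$ and the segment $I = [z,z']$ of the lower wall of $l$ form a Jordan curve $C$, lying west of the walls of $k+1$.
The rest of $\gamma$ can cross $C$ only through $I$.
Now $\gamma$ starts outside $C$, crosses $I$ only eastwards before reaching $z$, and reaches $z$ from the west.
So the west side of $I$ is the outer one.
Hence $\gamma$ goes inside $C$ at $z'$, and cannot leave before its first negative letter.
Both letters of the first bend therefore have index at most $k$, so $i < k \le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
It remains to check \eqref{eq:floor}.
Let $a \ne 1$ have trivial $M_1$-tail and depth $d$.
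Write its alternating form as $a = a_{2d+1}a_{2d} \cdots a_2$, where $a_{2d+1}$ may be $1$, and put $b_j = a_{2d+1}a_{2d} \cdots a_{2d-j}$.
We show by induction that
\[
o \cdot b_j \in E_j \setminus E_{j+1} \qquad \text{for } 0 \le j \le 2d-2 .
\]
Since $b_0 \notin M_1$ and $a_{2d} \in N$, the loop $o \cdot b_0 = o \cdot a_{2d}$ lies in $E_0 \setminus E_1$ by Lemma \ref{lem:levels}.
Let $j \ge 1$.
The factor $a_{2d-j}$ preserves $E_{j-1}$ and $E_{j+1}$, so $o \cdot b_j \in E_{j-1} \setminus E_{j+1}$.
If this loop were not in $E_j$, Lemmas \ref{lem:spiral} and \ref{lem:bend} would give a non-trivial right divisor of $b_j$, lying in $N$ for $j$ odd and in $M_1$ for $j$ even.
This is impossible, because $b_j$ is what remains after removing the tail $a_{2d-j-1}$ in that very submonoid.
The induction is complete.
In particular $o \cdot a \in E_{2d-2} \setminus E_{2d}$, and Lemma \ref{lem:levels}\,(3) gives $o_{d-1} \le o \cdot a < o_d$.

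Suppose that $o \cdot a = o_{d-1} = o \cdot \theta^{d-1}$.
Then $d \ge 2$, as $o \notin E_0$.
Write $a = ue$ and $\theta^{d-1} = ve$, where $e$ is their greatest common right divisor.
By Lemma \ref{lem:bend} the loop $o \cdot u = o \cdot v$ has no bend.
So it is not in $E_0$, and $u,v \in M_1$ by Lemma \ref{lem:levels}\,(2).
No braid relation applies to $(s_1 \cdots s_ns_n \cdots s_1)^{d-1}$, which is therefore the only positive word for $\theta^{d-1}$.
It begins with $s_1$, so $v=1$ and $a = u\theta^{d-1} \in \Theta$.
\end{proof}

\section{Artin groups of dihedral type}\label{sec:I}

Let $m \ge 3$, and write $\Pi(s,t,j)$ for the alternating word $sts\cdots$ with $j$ letters.
In this section
\[
G = \langle s,t \mid \Pi(s,t,m) = \Pi(t,s,m) \rangle .
\]
By \cite{BS,Del}, the monoid $M$ generated by $s$ and $t$ has the same presentation, and $\Omega = \Pi(s,t,m)$ is a Garside element; in particular $\Omega M = M\Omega$.
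The group $G_1$ and the monoid $M_1$ are generated by $t$, while $H$ and $N$ are generated by $s$.
Put $e=1$ if $m$ is even and $e=2$ if $m$ is odd.
As in \cite{AP}, we take $\Delta = \Omega^e$, $\Delta_1 = t^e$ and $\Lambda = s^e$.
Then $\theta = \Pi(s,t,m-1)$ for $m$ even, and $\theta = t^{-1}\Omega^2t^{-1} = \Pi(s,t,m-1)\,\Pi(t,s,m-1)$ for $m$ odd.

\begin{thm}[Arcis--Paris {\cite[Theorems 5.1 and 6.1]{AP}}]\label{thm:I}
Conditions A and B hold with constant $\zeta = e(m-2)/2$, that is, $k-1$ for $m=2k$ and $2k-1$ for $m=2k+1$.
Hence $(H,G_1)$ is a Dehornoy structure.
\end{thm}

\begin{proof}
Choose an increasing homeomorphism $h$ of $\R$ with $h(0)=0$, $h(1)=1$ and $h(x+m) = h(x)+2$, and put $f(x) = h(h^{-1}(x)-1)$.
Then $f(1)=0$, $f(x+2) = f(x)+2$ and $f^m(x) = x-2$.
Since $h(1-m) = -1$, we also have
\begin{equation}\label{eq:f}
-1 \le f^j(x) < 0 \qquad \text{for } 0 \le x < 1 \text{ and } 1 \le j \le m-1,
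\end{equation}
with equality only if $x=0$ and $j=m-1$.

Define $x \cdot s = f(x)+1$ and $x \cdot t = f(x+1)$.
Let $r_i$ stand for $s$ if $i$ is even and for $t$ if $i$ is odd.
Then $(x+i) \cdot r_i = f(x)+i+1$ for every $i \in \Z$, and so
\begin{equation}\label{eq:word}
(x+i) \cdot r_ir_{i+1} \cdots r_{i+j-1} = f^j(x)+i+j .
\end{equation}
For $j=m$ this says that both sides of the defining relation act as the translation by $m-2$.
We thus have a right action of $G$ on $\R$, commuting with $T(x) = x+2$.
Take $o=0$, so that $o_j = 2j$.
Then $o \cdot t = o$ and $o \cdot \Delta = e(m-2) = o_\zeta$, and only \eqref{eq:floor} is left to check.

Let $a \neq 1$ have trivial $M_1$-tail and depth $d$.
A positive word for $a$ ends with $s$.
It has no alternating factor of length $m$, since otherwise $t \le_R \Omega \le_R a$.
So it is the only positive word for $a$, and the factors of the alternating form are its maximal powers of $s$ and of $t$.
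Remove the initial power of $t$, and cut what remains between any two equal consecutive letters.
This gives
\[
a = t^uw_1 \cdots w_q, \qquad w_l = r_{i_{l-1}}r_{i_{l-1}+1} \cdots r_{i_l}, \qquad 0 = i_0 \le i_1 \le \dots \le i_q ,
\]
where $u \ge 0$ and each $w_l$ has length at most $m-1$.
The word $w_1 \cdots w_q$ begins and ends with $s$, contains $d$ maximal powers of $s$, and changes letter $i_q$ times.
So $i_q = 2d-2$.

By \eqref{eq:f} and \eqref{eq:word}, $w_l$ maps $[i_{l-1},i_{l-1}+1)$ into $[i_l,i_l+1)$.
Hence
\[
o_{d-1} = 2d-2 \le o \cdot a < 2d-1 < o_d .
\]
Equality on the left forces equality in \eqref{eq:f} at every step, so that every $w_l$ has length $m-1$.
As $w_1 \cdots w_q$ begins and ends with $s$, it is then a positive power of $\theta$, and $a \in \Theta$.
\end{proof}

\end{document}
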